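\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}_m}
\newcommand{\D}{\mathcal{D}_m}
\newcommand{\St}{\mathcal{S}_m}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Cahn-Hilliard equation with nonlinear diffusion]{On the Cahn-Hilliard equation with nonlinear diffusion:\\ large data and rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn-Hilliard equation with logarithmic potential, in which the gradient energy coefficient and the mobility are arbitrary positive Lipschitz functions of the concentration. In three dimensions, we prove that every weak solution satisfies the energy equality and is strong outside a bounded set of times, whose Hausdorff dimension is strictly less than the scaling value $1/4$. A time is singular exactly when the solution has a discontinuity of definite size in the uniform norm. We also obtain weak-strong uniqueness in scale invariant classes, eventual separation from the pure phases and, for analytic energies, stability of local minimizers in the energy space. In two dimensions, weak solutions are unique and regularize with bounds that are polynomial in the energy. Much of the regularity theory needs only H\"older continuous coefficients. The main tool is a one-sided Muckenhoupt inequality in time for the dissipation rate.
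\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain. This paper deals with the system
\begin{align}
\label{CH1}\partial_t\phi&=\Div(b(\phi)\nabla\mu),\\
\label{CH2}\mu&=-\sqrt{a(\phi)}\,\Delta A(\phi)+\Psi'(\phi),\qquad A(s)=\int_0^s\sqrt{a(r)}\dd r,
\end{align}
in $\Omega\times(0,\infty)$, completed by
\begin{equation}\label{BC}
\dn\phi=b(\phi)\dn\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad \phi(0)=\phi_0.
\end{equation}
The unknown $\phi$ is a difference of concentrations, with values in $[-1,1]$, and
$$
\Psi(s)=F(s)-\frac{\theta_0}{2}s^2,\qquad F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big],\qquad 0<\theta<\theta_0.
$$
The chemical potential $\mu$ is the first variation of
$$
E(\phi)=\int_\Omega\frac{a(\phi)}2|\nabla\phi|^2+\Psi(\phi)\dd x=\int_\Omega\frac12|\nabla A(\phi)|^2+\Psi(\phi)\dd x .
$$
For differentiable $a$, it equals $-\Div(a(\phi)\nabla\phi)+\frac12a'(\phi)|\nabla\phi|^2+\Psi'(\phi)$. The form \eqref{CH2}, taken from \cite{ADG}, involves no derivative of $a$. We always assume $0<a_m\le a\le a_M$, $0<b_m\le b\le b_M$ and
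\begin{equation}\label{H}
a\in C^{0,\alpha}([-1,1]),\quad \tfrac13<\alpha\le1,\qquad b\in C^{0,\beta}([-1,1]),\quad 0<\beta\le1 .
\end{equation}
Some statements require one of the further conditions
\begin{gather}
\label{L} a\text{ and }b\text{ are Lipschitz continuous},\\
\label{An} a\in C^2([-1,1])\text{ is real analytic in }(-1,1).
\end{gather}
No convexity of the gradient energy and no restriction on the oscillation of $a$ or $b$ is imposed.

For $a\equiv1$ and variable mobility, weak solutions were constructed in \cite{BB} and the energy equality was shown in \cite{S}. Their uniqueness and regularity in two dimensions are proved in \cite{CGGG}. For variable $a$ and $b\equiv1$, Schimperna and Paw\l ow \cite{SP} obtained weak solutions, which are unique and regular under a convexity condition on the gradient energy.

The closest work to ours is by Conti, Gatti, Giorgini and Schimperna \cite{CGGS}, who dispense with convexity and assume $a\in C^2$, $b\in C^1$. For $d=2$ they prove regularization and the energy equality. If $b\in C^2$, they also prove uniqueness and, under \eqref{An}, convergence to equilibrium \cite[Theorem 1.2]{CGGS}. For $d=3$, their results beyond existence concern data with $\|\mu(0)\|_{H^1}\le M$. A strong solution then exists for a short time and is unique among strong solutions. Under \eqref{An}, it is global if $\phi_0$ is close in $H^2(\Omega)$ to a local minimizer, with a threshold depending on $M$ \cite[Theorem 1.3]{CGGS}.

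This stability result was carried over to two-phase flows in \cite{GLW}. Grasselli and Poiatti \cite{GP} showed that three-dimensional weak solutions with $a\equiv1$ converge to an equilibrium, by a method that does not rely on regularization. According to \cite[Section 1.1]{CGR}, such convergence has since been established for variable $a$. Relative energy estimates for variable mobility are given in \cite{BEHL}, and a partial weak-strong uniqueness result for a related system in \cite{GOW}.

Our purpose is to describe \emph{all} weak solutions, for data of any size. The outcome is as follows.
\begin{itemize}
\item Theorem \ref{T2}: in two dimensions, regularization and separation hold under \eqref{H}, and uniqueness holds under \eqref{L}.
\item Theorem \ref{T3}: in three dimensions, every weak solution is regular outside a bounded set of times of dimension less than $1/4$. Weak-strong uniqueness holds under \eqref{L}. Under \eqref{An}, local minimizers are stable in $H^1(\Omega)$, with no bound on $\mu(0)$.
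\end{itemize}

Both theorems follow from a property of the dissipation rate. To state it, fix $m\in(-1,1)$, write $\overline u$ for the mean value of $u$, and set
\begin{align*}
\V&=\{u\in H^1(\Omega):\ |u|\le1\text{ a.e.},\ \overline u=m\},\\
\D&=\{u\in\V:\ |u|<1\text{ a.e.},\ A(u)\in H^2(\Omega),\ \dn A(u)=0,\ F'(u)\in L^2(\Omega)\}.
\end{align*}
For $u\in\D$, let $\mu[u]$ be given by \eqref{CH2}. The set $\St$ of equilibria consists of those $u\in\D$ for which $\mu[u]$ is constant. We put
$$
Z[u]=1+\int_\Omega b(u)|\nabla\mu[u]|^2\dd x\quad\text{if }u\in\D\text{ and }\mu[u]\in H^1(\Omega),
$$
and $Z[u]=\infty$ for all other $u\in\V$.

A \emph{weak solution} with datum $\phi_0\in\V$ is a function $\phi$ such that $\phi(0)=\phi_0$, $\phi(t)\in\D$ for a.e.\ $t$,
$$
\phi\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)'),\qquad \mu=\mu[\phi]\in L^2(0,T;H^1(\Omega))
$$
for all $T>0$, and
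\begin{equation}\label{weak}
\langle\partial_t\phi,v\rangle+(b(\phi)\nabla\mu,\nabla v)=0\qquad\forall\,v\in H^1(\Omega),\ \text{a.e. in }(0,\infty).
\end{equation}
No energy inequality is required, and the weak solutions of \cite{CGGS} belong to this class. We use the representative that is weakly continuous in $H^1(\Omega)$, so that $\phi(t)\in\V$ and $Z(t):=Z[\phi(t)]$ are defined for every $t\ge0$. A constant is called \emph{structural} if it depends only on $\Omega,a,b,\theta,\theta_0$.

\begin{theorem}[The dissipation rate]\label{T1}
Let $d=2,3$. Each $\phi_0\in\V$ gives rise to at least one weak solution. Every weak solution belongs to $C([0,\infty);H^1(\Omega))$ and satisfies
\begin{equation}\label{EE}
E(\phi(t))+\int_0^t\!\!\int_\Omega b(\phi)|\nabla\mu|^2\dd x\dd\tau=E(\phi_0)\qquad\forall\,t\ge0 .
\end{equation}
Moreover, there are structural constants $K\ge1$, $\kappa\in(0,\frac14]$ and $\eps_0\in(0,1)$ such that, for all $0\le s<t$,
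\begin{gather}
\label{A1}\frac1{t-s}\int_s^tZ\dd\tau\le KZ(s),\\
\label{RH}\int_s^tZ^{1+\kappa}\dd\tau\le2\,(KZ(s))^\kappa\int_s^tZ\dd\tau,\\
\label{epsreg}\int_s^tZ\dd\tau\le\eps_0(t-s)^{\frac{d-2}4}\quad\Longrightarrow\quad Z(t)\le\frac2{t-s}\int_s^tZ\dd\tau .
\end{gather}
\end{theorem}

Whether \eqref{EE} holds without convexity was asked in \cite[Remark 6.4]{SP}, and answered in \cite{CGGS} for $d=2$. Along the gradient flow of a convex functional in a Hilbert space the dissipation rate is non-increasing \cite{Br}, which corresponds to \eqref{A1} with $K=1$. In our case the energy is not convex and the metric varies. We show that both defects cost only a constant factor, which approaches $1$ when $\phi$ moves little in $L^\infty(\Omega)$. The reason is an elliptic estimate in $W^{2,3}(\Omega)$, leading to a substitute for the subgradient inequality (Proposition \ref{Psub}). The equation is never differentiated in time, so the argument applies to every weak solution, however it was obtained. Inequality \eqref{A1} is a one-sided $A_1$ condition in the sense of Sawyer \cite{Sa}, and \eqref{RH} follows from it by Gehring's method \cite{Ge}.

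\subsection{Main results}
The \emph{singular set} $\Sigma$ of a weak solution is the set of $t>0$ such that $Z$ is unbounded in every neighborhood of $t$. It is closed in $(0,\infty)$. We say that $\phi$ is \emph{strong} on an open set of times if, on each compact interval $I$ contained in it,
\begin{gather*}
\phi\in L^\infty(I;W^{2,6}(\Omega))\cap H^1(I;H^1(\Omega)),\qquad F'(\phi)\in L^\infty(I;L^6(\Omega)),\\
\mu\in L^\infty(I;H^1(\Omega))\cap L^2(I;W^{2,6}(\Omega)).
\end{gather*}
We denote by $\|\cdot\|_*$ the dual norm of $H^1(\Omega)$ on functions with zero mean, and by $H^{3/2}_N$ the domain of the power $3/4$ of the Neumann Laplacian (see Section \ref{S2}).

\begin{theorem}\label{T2}
Let $d=2$, and let $\phi$ be any weak solution with datum $\phi_0\in\V$.
\begin{enumerate}
\item \underline{Regularization}: Set $\Lambda=1+E(\phi_0)-|\Omega|\min\Psi$. With a structural constant $C$,
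\begin{equation}\label{poly}
Z(t)\le\frac{C\Lambda^K}{\min\{t,1\}}\qquad\forall\,t>0 .
\end{equation}
For each $\tau>0$ there is $\delta=\delta(\tau,\Lambda,m)>0$ such that $|\phi|\le1-\delta$ in $\overline\Omega\times[\tau,\infty)$.
\smallskip
\item \underline{Uniqueness}: Under \eqref{L}, $\phi$ is the only weak solution with datum $\phi_0$, and it is strong on $(0,\infty)$. Given $\varkappa\in(0,1)$, $T>0$ and a set $\mathcal K\subset\V$ compact in $H^1(\Omega)$, there is $C$ such that solutions with data in $\mathcal K$ satisfy
$$
\|\phi_1(t)-\phi_2(t)\|_*\le C\|\phi_1(0)-\phi_2(0)\|_*^{\varkappa}\qquad\forall\,t\in[0,T].
$$
\item \underline{Convergence to equilibrium}: Under \eqref{An}, $\phi(t)$ converges in $H^2(\Omega)$ to an element of $\St$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The three-dimensional result is modeled on Leray's description of weak solutions of the Navier-Stokes equations \cite{Le}.

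\begin{theorem}\label{T3}
Let $d=3$, and let $\phi$ be any weak solution with datum $\phi_0\in\V$.
\begin{enumerate}
\item \underline{Singular times}: The set $\Sigma$ is bounded, and
$$\dim_{\mathcal H}\Sigma\le\frac{1-3\kappa}4<\frac14 .$$
There is a structural $\eps_1>0$ such that
\begin{equation}\label{crit}
t\in\Sigma\quad\Longleftrightarrow\quad\limsup_{s\uparrow t}\|\phi(s)-\phi(t)\|_{L^\infty(\Omega)}\ge\eps_1 .
\end{equation}
\item \underline{Regularity and separation}: There are $T,\delta>0$ such that $Z(t)\le4$ and $\|\phi(t)\|_{L^\infty(\Omega)}\le1-\delta$ for all $t\ge T$. Under \eqref{L}, $\phi$ is strong on $(0,\infty)\setminus\Sigma$, and the set
$$\Sigma'=\Sigma\cup\{t>0:\|\phi(t)\|_{L^\infty(\Omega)}=1\}$$
is closed in $(0,\infty)$ with $\dim_{\mathcal H}\Sigma'\le\frac14$.
\smallskip
\item \underline{Weak-strong uniqueness}: Assume \eqref{L} and one of the conditions
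$$
\text{\rm(i)}\ \ A(\phi_0)\in H^{3/2}_N,\qquad\text{\rm(ii)}\ \ \nabla\mu\in L^{8/3}(0,T;L^2(\Omega))\text{ for some }T>0 .
$$
Then $T_*:=\inf\Sigma\in(0,\infty]$, and every weak solution with datum $\phi_0$ equals $\phi$ on $[0,T_*)$. In case {\rm(ii)}, $T_*>T$. If $Z[\phi_0]<\infty$, then {\rm(i)} holds and $T_*\ge cZ[\phi_0]^{-4/3}$ with a structural $c>0$.
\smallskip
\item \underline{Lyapunov stability}: Assume \eqref{An}, and let $\psi$ be a local minimizer of $E$ in $\V$ for the $H^1$ topology. For all $\epsilon,\tau>0$ there is $\eta=\eta(\psi,\epsilon,\tau)>0$ such that $\|\phi_0-\psi\|_{H^1(\Omega)}\le\eta$ implies
$$
\sup_{t\ge0}\|\phi(t)-\psi\|_{H^1(\Omega)}\le\epsilon,\qquad\sup_{t\ge\tau}\|\phi(t)-\psi\|_{H^2(\Omega)}\le\epsilon,\qquad\Sigma\subset(0,\tau).
$$
If, in addition, $\|A(\phi_0)-A(\psi)\|_{H^{3/2}_N}\le\eta$ and \eqref{L} holds, then $\Sigma=\emptyset$ and $\phi$ is unique.
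\smallskip
\item \underline{Convergence to equilibrium}: Under \eqref{An}, $\phi(t)$ converges in $H^2(\Omega)$ to an element of $\St$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The principal part of the system is invariant under $\phi\mapsto\phi(\lambda x,\lambda^4t)$. Conditions (i), (ii) and \eqref{crit} are critical for this scaling. The lifespan in Theorem \ref{T3}(3) is at least of order $M^{-8/3}$ for large $M$, against $M^{-4}$ in \cite[Section 9]{CGGS}. Estimate \eqref{poly} replaces a bound that is exponential in the energy \cite[Section 7]{CGGS}. In Theorem \ref{T3}(5), convergence as such is not new, as recalled above. What we add is eventual regularity, and with it the $H^2$ topology.
\end{remark}

\begin{remark}
In three dimensions we do not prove that $\Sigma$ is empty, nor uniqueness after $T_*$ or for general $\phi_0\in\V$. We do not claim that the threshold $\alpha>\frac13$ is optimal. For $a,b\in C^2$ and $d=2$, the dependence on the data is known to be Lipschitz \cite{CGGS}.
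\end{remark}

\section{Mathematical setting}\label{S2}

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. If $f\in H^1(\Omega)'$ has zero mean, $\|f\|_*=\sup\{\langle f,v\rangle:\|\nabla v\|\le1\}$. Let $\{e_j\}$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. Then
$$\|v\|^2_{H^{3/2}_N}=\sum_j(1+\lambda_j)^{3/2}(v,e_j)^2 .$$
Unless otherwise stated, $C$ and $c$ are positive structural constants. We set
$$
\gamma=\frac4{6-d},\qquad\nu=\frac{3\alpha-1}2\in(0,1],\qquad\text{so that}\quad1-\frac1\gamma=\frac{d-2}4 .
$$
We use the Gagliardo-Nirenberg inequalities
\begin{gather}
\label{GN1}\|v\|_p\le C\|v\|^{1-\frac d2+\frac dp}\|v\|_{H^1}^{\frac d2-\frac dp},\qquad2\le p\le4,\\
\label{GN2}\|\nabla v\|_6\le C\|v\|_\infty^{\frac12}\|v\|_{W^{2,3}}^{\frac12},\qquad\|\nabla v\|_\infty\le C\|v\|_\infty^{\frac{4-d}{8-d}}\|v\|_{W^{2,4}}^{\frac4{8-d}} .
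\end{gather}
Comparing $v(x)$ with its average against a bump function supported in $B_\ell(x)\cap\overline\Omega$, one finds
\begin{equation}\label{bump}
\|v\|_\infty\le C\big(\ell\|\nabla v\|_\infty+\ell^{-1-\frac d2}\|v\|_*\big),\qquad\overline v=0,\quad0<\ell\le1 .
\end{equation}

Suppose that $u_n,u\in\V$, $\|u_n-u\|_*\to0$ and $E(u_n)$ is bounded. Then $u_n\to u$ in $L^2(\Omega)$, $\int_\Omega\Psi(u_n)\to\int_\Omega\Psi(u)$ and $\nabla A(u_n)\rightharpoonup\nabla A(u)$. Hence $E$ is lower semicontinuous on $\V$ for $\|\cdot\|_*$. Since $\nabla u_n=\nabla A(u_n)/\sqrt{a(u_n)}$, we also have
\begin{equation}\label{H1conv}
u_n\to u\text{ in }H^1(\Omega)\quad\Longleftrightarrow\quad\|u_n-u\|_*\to0\ \text{ and }\ \limsup E(u_n)\le E(u).
\end{equation}

To compare two functions $u,v\in\V$ we use the notation
\begin{equation}\label{zNG}
z=A(v)-A(u),\qquad N=\|v-u\|_*,\qquad G=\|\nabla z\| .
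\end{equation}
At each point, $z$ and $v-u$ have the same sign and comparable size. Therefore $\|z\|^2\le C(v-u,z)$ and $N\le C\|z\|$, which give
\begin{equation}\label{zL2}
\|v-u\|^2+\|z\|^2\le CNG,\qquad\|z\|_{H^1}\le CG .
\end{equation}

\subsection{Elliptic problems}
Let $q$ be measurable with $b_m\le q\le b_M$, and let $f$ have zero mean. We call $\zeta=\G_qf$ the solution with zero mean of $(q\nabla\zeta,\nabla v)=\langle f,v\rangle$ for all $v\in H^1(\Omega)$. Both $\|\nabla\zeta\|^2$ and $\langle f,\zeta\rangle$ are comparable to $\|f\|_*^2$. If $q$ is Lipschitz and $f\in L^2(\Omega)$, then $-q\Delta\zeta=f+\nabla q\cdot\nabla\zeta$ and $\dn\zeta=0$, so that
\begin{equation}\label{GH2}
\|\G_qf\|_{H^2}\le C\big(\|f\|+\|\nabla q\|_\infty\|f\|_*\big).
\end{equation}
Assume $\|\nabla q\|_\infty\le CL^{\gamma/4}$ for some $L\ge1$, and put $S=G+L^{\gamma/2}N$ in the notation \eqref{zNG}. By \eqref{zL2} and \eqref{GH2}, $\|\G_q(v-u)\|_{H^2}\le C(NS)^{1/2}$. Then \eqref{GN1} yields
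\begin{equation}\label{L4}
\|v-u\|_4\le CN^{\frac12-\frac d8}S^{\frac12+\frac d8},\qquad\|\nabla\G_q(v-u)\|_4\le CN^{1-\frac d8}S^{\frac d8}.
\end{equation}

\section{The equation for the chemical potential}

In this section the constants depend on $a$ only through $a_m$ and $a_M$. Estimate \eqref{Fp} is essentially \cite[Lemma 3.1]{CGGS}. The important point for us is \eqref{W23}.

\begin{lemma}\label{Lell}
Let $u\in\D$, $w=A(u)$ and $\mu=\mu[u]$. Then
\begin{gather}
\label{Fp}\|F'(u)\|_p+\|\Delta w\|_p\le C(1+\|\mu\|_p),\qquad2\le p\le\infty,\\
\label{H2}\|w\|_{H^2}\le C(1+\|\mu-\overline\mu\|),\qquad|\overline\mu|\le C_m(1+\|\mu-\overline\mu\|),
\end{gather}
where $C$ is independent of $p$, and $C_m$ depends also on $m$. If $Z=Z[u]$ is finite, then
\begin{equation}\label{W23}
\|w\|_{W^{2,3}}^3\le CZ,\qquad\|\nabla u\|_\infty\le CZ^{\gamma/4}.
\end{equation}
\end{lemma}

\begin{proof}
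Let $\mathsf T_k$ be the truncation at the levels $\pm k$, and let $\xi\in\R$. For $p<\infty$, multiply
$$
-\Delta w+\frac{F'(u)-\xi}{\sqrt{a(u)}}=\frac{\mu-\xi+\theta_0u}{\sqrt{a(u)}}
$$
by $|y_k|^{p-2}y_k$, where $y_k=\mathsf T_k(F'(u)-\xi)$. This is a non-decreasing Lipschitz function of $u$, so the Laplacian gives a non-negative contribution. Letting $k\to\infty$, we get
$$
\|F'(u)-\xi\|_p\le\sqrt{a_M/a_m}\,\|\mu-\xi+\theta_0u\|_p ,
$$
and the case $p=\infty$ follows in the limit. The choice $\xi=0$ gives \eqref{Fp}. The choice $\xi=\overline\mu$ gives the first bound in \eqref{H2}, together with $\|F'(u)-\overline\mu\|\le C(1+\|\mu-\overline\mu\|)$. The measures of $\{u\le\frac{m+1}2\}$ and $\{u\ge\frac{m-1}2\}$ are bounded below in terms of $m$. Since $F'(u)$ is bounded above on the first set and below on the second, the estimate of $\overline\mu$ follows.

Now let $Z<\infty$. By \eqref{Fp} with $p=6$, we have $F'(u)\in L^6(\Omega)$ and $w\in W^{2,6}(\Omega)\subset C^1(\overline\Omega)$. Set
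$$
f=\mu+\theta_0u,\qquad g=f-F'(u)=-\sqrt{a(u)}\,\Delta w,\qquad g_k=f-\mathsf T_k(F'(u)).
$$
Then $\|\nabla f\|\le CZ^{1/2}$ by \eqref{H2}, $g_k\in H^1(\Omega)$, and $g_k\to g$ in $L^6(\Omega)$. The monotonicity of $F'$ gives $\nabla g_k\cdot\nabla w\le\nabla f\cdot\nabla w$. For $p=3,4$ the function $|g_k|^{p-2}g_k$ lies in $W^{1,6/5}(\Omega)$, hence
$$
-\int_\Omega\Delta w\,|g_k|^{p-2}g_k\dd x\le(p-1)\int_\Omega|g_k|^{p-2}|\nabla f||\nabla w|\dd x .
$$
In the limit, $\|g\|_p^p\le C\int_\Omega|g|^{p-2}|\nabla f||\nabla w|\dd x$. By H\"older's inequality,
$$
\|g\|_3^2\le CZ^{1/2}\|\nabla w\|_6,\qquad\|g\|_4^2\le CZ^{1/2}\|\nabla w\|_\infty .
$$
Since $\|w\|_\infty\le C$ and $\|w\|_{W^{2,p}}\le C(1+\|g\|_p)$, it follows from \eqref{GN2} that
$$
\|w\|_{W^{2,3}}^{3/2}\le CZ^{1/2},\qquad\|w\|_{W^{2,4}}^{\frac{12-2d}{8-d}}\le CZ^{1/2}.
$$
A further use of \eqref{GN2} gives $\|\nabla w\|_\infty\le CZ^{1/(6-d)}$, and \eqref{W23} is proved.
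\end{proof}

By \eqref{Fp} with $p=\infty$,
\begin{equation}\label{sep}
\mu[u]\in L^\infty(\Omega)\quad\Longrightarrow\quad\|u\|_\infty<1 .
\end{equation}
This applies in particular to every equilibrium.

\begin{lemma}\label{Lcomp}
Let $u_n\in\D$, $u\in\V$ and $\|u_n-u\|_*\to0$. Set $\xi_n=\mu[u_n]-\overline{\mu[u_n]}$.
\begin{itemize}
\item[(a)] If $\{\xi_n\}$ is bounded in $L^2(\Omega)$, then $u\in\D$, $u_n\to u$ uniformly, and $\mu[u_n]\rightharpoonup\mu[u]$ in $L^2(\Omega)$.
\item[(b)] In any case, $Z[u]\le\liminf Z[u_n]$.
\item[(c)] If \eqref{An} holds, $u\in\St$ and $\{\xi_n\}$ is relatively compact in $L^2(\Omega)$, then $u_n\to u$ in $H^2(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $A(u_n)$ is bounded in $H^2(\Omega)$ and $F'(u_n)$ in $L^2(\Omega)$, by Lemma \ref{Lell}. Thus $u_n\to u$ uniformly and $A(u_n)\rightharpoonup A(u)$ in $H^2(\Omega)$. Fatou's lemma gives $|u|<1$ a.e., and then $F'(u_n)\rightharpoonup F'(u)$. This proves (a), and (b) follows by weak lower semicontinuity.

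In case (c), $\mu[u_n]\to\mu[u]$ strongly in $L^2(\Omega)$, and $\Psi'(u_n)\to\Psi'(u)$ uniformly by \eqref{sep}. Hence $\Delta A(u_n)\to\Delta A(u)$ in $L^2(\Omega)$, and so $A(u_n)\to A(u)$ in $H^2(\Omega)$. It remains to compose with $A^{-1}$, which is of class $C^3$.
\end{proof}

\section{Two gradient inequalities with nonlinear diffusion}

\subsection{A substitute for convexity}

\begin{proposition}\label{Psub}
Let $u,v\in\V$ with $Z=Z[u]<\infty$. In the notation \eqref{zNG},
\begin{equation}\label{sub}
E(v)\ge E(u)+(\mu[u],v-u)+\tfrac14G^2-R,
\end{equation}
where
\begin{equation}\label{R1}
0\le R\le CZ^{\frac12}N\min\Big\{\|v-u\|_\infty,\ \big(Z^{\gamma-\frac12}N\big)^{\frac1{2\gamma}}\Big\}^{\nu}.
\end{equation}
If $a$ is Lipschitz, \eqref{sub} holds with
\begin{equation}\label{R2}
R\le CZ^\gamma N^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u\ne v$. With $w=A(u)$, we have
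$$
\tfrac12\|\nabla A(v)\|^2-\tfrac12\|\nabla w\|^2=-(\Delta w,z)+\tfrac12G^2,\qquad\big|z-\sqrt{a(u)}\,(v-u)\big|\le C|z|^{1+\alpha}.
$$
Since $F$ is convex, $\Psi(v)-\Psi(u)\ge\Psi'(u)(v-u)-C|z|^{1+\alpha}$. Thus \eqref{sub} holds with $R=(I-\frac14G^2)^+$, where
$$
I=C\int_\Omega(1+|\Delta w|)|z|^{1+\alpha}\dd x\le CZ^{\frac13}\Big(\int_\Omega|z|^{2+\nu}\dd x\Big)^{\frac23}.
$$
Here we used \eqref{W23} and $\frac32(1+\alpha)=2+\nu$. We estimate the last integral either by $\|z\|_\infty^\nu\|z\|^2$ or by \eqref{GN1}. In view of \eqref{zL2}, this gives
$$
\int_\Omega|z|^{2+\nu}\dd x\le CNG\,\omega^\nu,\qquad\omega:=\min\Big\{\|v-u\|_\infty,\ N^{\frac{2-d}4}G^{\frac{2+d}4}\Big\}\le2 .
$$
Therefore $I\le C(Z^{1/2}N\omega^\nu)^{2/3}G^{2/3}$. If $R>0$, then $G^2<4I$, and we obtain in turn
$$
G^2\le CZ^{\frac12}N\omega^\nu,\qquad R\le I\le CZ^{\frac12}N\omega^\nu .
$$
Inserting the first bound in the definition of $\omega$, we find
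$$
\omega\le C\big(Z^{\gamma-\frac12}N\big)^{\frac{6-d}8}\,\omega^{\frac{\nu(2+d)}8}.
$$
As $\omega\le2$ and $\frac{6-d}8=\frac1{2\gamma}$, this proves \eqref{R1}. For $\nu=1$ it gives $\omega\le CZ^{\gamma-1/2}N$, whence \eqref{R2}.
\end{proof}

Since $\|v-u\|_\infty\le2$, we have in particular
\begin{equation}\label{slope}
E(v)\ge E(u)-CZ[u]^{\frac12}\|v-u\|_* .
\end{equation}

\subsection{The {\L}ojasiewicz-Simon inequality in a weak neighborhood}
Assume \eqref{An} and let $\psi\in\St$. By \cite[Theorem 1.1]{CGGS}, there exist $\vartheta\in(0,\frac12)$ and $C_\psi,\rho_0>0$ such that
\begin{equation}\label{LS}
|E(u)-E(\psi)|^{1-\vartheta}\le C_\psi\big\|\mu[u]-\overline{\mu[u]}\big\|
\end{equation}
whenever $u\in H^2(\Omega)$, $\overline u=m$, $\dn u=0$ and $\|u-\psi\|_{H^2}\le\rho_0$. We remove the closeness in $H^2(\Omega)$ by treating small and large gradients separately, in the spirit of \cite{GP}.

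\begin{proposition}\label{PLS}
There is $\rho>0$ such that \eqref{LS} holds, with a larger $C_\psi$, for all $u\in\D$ with $\|u-\psi\|_*\le\rho$.
\end{proposition}

\begin{proof}
Let $y=\|\mu[u]-\overline{\mu[u]}\|$. By Lemma \ref{Lcomp}(c), there is $\rho>0$ such that $\|u-\psi\|_*\le\rho$ and $y\le\rho$ together imply $\|u-\psi\|_{H^2}\le\rho_0$. If $y>\rho$, we use $\|\nabla A(u)\|^2=-(A(u),\Delta A(u))$ and \eqref{H2}. They give $|E(u)-E(\psi)|^{1-\vartheta}\le C(1+y)\le C(1+\rho^{-1})y$.
\end{proof}

\section{Estimates for arbitrary weak solutions}

Here we prove Theorem \ref{T1} and draw its first consequences. Let $\phi$ be a weak solution. By \eqref{weak},
\begin{equation}\label{speed}
\|\partial_t\phi\|_*\le C\|\nabla\mu\|,\qquad\|\phi(t)-\phi(s)\|_*^2\le C(t-s)\int_s^tZ\dd\tau .
\end{equation}
By Lemma \ref{Lcomp}(b), $Z$ is lower semicontinuous on $[0,\infty)$.

\subsection{Energy equality and existence}
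Set $e(t)=E(\phi(t))$, fix $T>0$, and let $\mathsf M\in L^2(\R)$ be the Hardy-Littlewood maximal function of $\|\partial_t\phi\|_*\mathbf 1_{(0,T)}$. For a.e.\ $s\in(0,T)$ and all $h\neq0$ with $s+h\in(0,T)$, Proposition \ref{Psub} gives
\begin{gather*}
e(s+h)-e(s)\ge(\mu(s),\phi(s+h)-\phi(s))-|h|\,r_h(s),\\
r_h=CZ^{\frac12}\mathsf M\min\Big\{1,\big(|h|Z^{\gamma-\frac12}\mathsf M\big)^{\frac\nu{2\gamma}}\Big\}.
\end{gather*}
By dominated convergence, $r_h\to0$ in $L^1(0,T)$. Multiply by a non-negative test function, divide by $h$ and integrate. The limits $h\downarrow0$ and $h\uparrow0$ produce opposite inequalities, so that $e'=\langle\partial_t\phi,\mu\rangle=1-Z$ in the sense of distributions. Thus $e$ agrees a.e.\ with a function $\tilde e$, absolutely continuous on bounded intervals, such that $\tilde e'=1-Z$.

Let $t\ge0$ be arbitrary. Lower semicontinuity gives $e(t)\le\tilde e(t)$. For $h>0$, choose $s\in(t,t+h)$ with $e(s)=\tilde e(s)$ and $Z(s)\le\frac2h\int_t^{t+h}Z$. By \eqref{slope} and \eqref{speed}, $e(t)\ge\tilde e(s)-C\int_t^{t+h}Z$. Letting $h\to0$, we conclude that $e=\tilde e$ everywhere. This is \eqref{EE}, and continuity in $H^1(\Omega)$ follows from \eqref{H1conv}.

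For smooth coefficients, a weak solution exists for every $\phi_0\in\V$ by \cite[Theorems 1.2(1) and 1.3(1)]{CGGS}. In general, take smooth $a_n\to a$ and $b_n\to b$ uniformly, with the same upper and lower bounds, and let $\phi_n$ be corresponding solutions. By \eqref{EE}, \eqref{Fp} and \eqref{H2}, on each interval $(0,T)$:
\begin{itemize}
\item $\phi_n$ is bounded in $L^\infty(H^1)\cap H^1((H^1)')$;
\item $\mu_n$, $A_n(\phi_n)$ and $F'(\phi_n)$ are bounded in $L^2(H^1)$, $L^2(H^2)$ and $L^2(L^2)$, respectively.
\end{itemize}
A diagonal subsequence of $\phi_n$ converges in $C([0,T];L^2(\Omega))$ and a.e., for every $T$. By Fatou's lemma the limit satisfies $|\phi|<1$ a.e. Pointwise convergence identifies the weak limits of $A_n(\phi_n)$ and $F'(\phi_n)$, and allows us to pass to the limit in \eqref{CH2} and \eqref{weak}.

\subsection{The Muckenhoupt inequality}
Let $Z(s)<\infty$ and $t=s+h>s$. We apply Proposition \ref{Psub} to $u=\phi(s)$ and $v=\phi(t)$. By \eqref{EE} and \eqref{weak},
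$$
\int_s^t(Z-1)\dd\tau+\tfrac14G^2\le\int_s^t\big(b(\phi(\tau))\nabla\mu(\tau),\nabla\mu(s)\big)\dd\tau+R .
$$
The identity $2x\cdot y=|x|^2+|y|^2-|x-y|^2$ turns this into
\begin{equation}\label{basic}
\int_s^tZ\dd\tau+\tfrac12G^2+b_m\int_s^t\|\nabla\mu(\tau)-\nabla\mu(s)\|^2\dd\tau\le hZ(s)+J+2R,
\end{equation}
where
$$
J=\int_s^t\!\!\int_\Omega|b(\phi(\tau))-b(\phi(s))|\,|\nabla\mu(s)|^2\dd x\dd\tau .
$$
Set $P=\frac1h\int_s^tZ\dd\tau$. Then $N\le ChP^{1/2}$, and \eqref{basic} and \eqref{R1} give
\begin{equation}\label{master}
\begin{split}
P-Z(s)&\le CZ(s)\,\frac1h\int_s^t\|\phi(\tau)-\phi(s)\|_\infty^\beta\dd\tau\\
&\quad+C(Z(s)P)^{\frac12}\min\Big\{\|\phi(t)-\phi(s)\|_\infty,\ \big(hZ(s)^{\gamma-\frac12}P^{\frac12}\big)^{\frac1{2\gamma}}\Big\}^\nu .
\end{split}
\end{equation}
As $|\phi|\le1$, we get $P\le CZ(s)+C(Z(s)P)^{1/2}$, which is \eqref{A1}.

\subsection{Higher integrability}
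Let $\lambda>\lambda_*:=KZ(s)$. Define $U(\tau)=\int_s^\tau(Z-\lambda)$ and
$$
O=\{\tau\in(s,t):\ U(\tau')>U(\tau)\text{ for some }\tau'\in(\tau,t]\}.
$$
By the rising sun lemma, $O$ is a disjoint union of intervals $(s_i,t_i)$ with $U(s_i)\le U(t_i)$, and equality holds if $s_i>s$. The case $s_i=s$ is excluded by \eqref{A1}. Moreover, $Z\le\lambda$ a.e.\ outside $O$, while $KZ>\lambda$ on $O$, again by \eqref{A1}. Hence, within $(s,t)$,
$$
\int_{\{Z>\lambda\}}Z\dd\tau\le\lambda|O|\le\lambda\,|\{KZ>\lambda\}| .
$$
Multiply by $\kappa\lambda^{\kappa-1}$ and integrate over $(\lambda_*,n)$. With $Z_n=\min\{Z,n\}$, we obtain
$$
\int_s^tZ\,(Z_n^\kappa-\lambda_*^\kappa)\dd\tau\le\kappa K^{1+\kappa}\int_s^tZ\,Z_n^\kappa\dd\tau .
$$
Choosing $\kappa=1/(4K^2)$ and letting $n\to\infty$ proves \eqref{RH}.

\subsection{Small dissipation implies regularity}
Let $\sigma=\min\{\frac{2\beta}{d+4},\frac\nu{2\gamma}\}$. We claim that
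\begin{equation}\label{gain}
P-Z(s)\le CP\,(hP^\gamma)^\sigma .
\end{equation}
This is trivial unless $Z(s)\le P$ and $\lambda:=hP^\gamma\le1$. In that case we use \eqref{bump} with $\ell=\lambda^{2/(d+4)}P^{-\gamma/4}$. By \eqref{W23}, \eqref{speed} and Jensen's inequality,
$$
\frac1h\int_s^t\|\phi(\tau)-\phi(s)\|_\infty\dd\tau\le C\big(\ell P^{\frac\gamma4}+\ell^{-1-\frac d2}hP^{\frac12}\big)\le C\lambda^{\frac2{d+4}},
$$
because $\frac{\gamma(d+2)}8+\frac12=\gamma$. Now \eqref{gain} follows from \eqref{master}.

Fix $t$, and set $p(r)=\frac1r\int_{t-r}^tZ\dd\tau$ for $0<r\le h$. By \eqref{gain}, for a.e.\ $r$,
$$
rp'(r)=Z(t-r)-p(r)\ge-Cr^\sigma p(r)^{1+\gamma\sigma},
$$
that is, $(p^{-\gamma\sigma})'\le Cr^{\sigma-1}$. The hypothesis in \eqref{epsreg} reads $hp(h)^\gamma\le\eps_0^\gamma$. Therefore
$$
p(r)^{-\gamma\sigma}\ge p(h)^{-\gamma\sigma}-Ch^\sigma\ge(1-C\eps_0^{\gamma\sigma})\,p(h)^{-\gamma\sigma}.
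$$
For small $\eps_0$, this gives $p(r)\le2p(h)$ on $(0,h]$. By lower semicontinuity, $Z(t)\le\liminf_{r\to0}p(r)$. The proof of Theorem \ref{T1} is complete. \qed

\subsection{First consequences}
Combining \eqref{A1} with \eqref{epsreg}, we find
\begin{equation}\label{persist}
Z(t)\le2KZ(s)\qquad\text{for }s\le t\le s+cZ(s)^{-\gamma}.
\end{equation}
If the hypothesis of \eqref{epsreg} holds strictly, it persists when $t$ is slightly moved. Thus
\begin{equation}\label{lower}
t\in\Sigma\quad\Longrightarrow\quad\int_{t-h}^tZ\dd\tau\ge\eps_0h^{\frac{d-2}4}\quad\forall\,h\in(0,t].
\end{equation}
On an interval $I$ where $Z$ is bounded, $\phi$ is uniformly continuous in $\overline\Omega\times I$, by \eqref{bump}, \eqref{W23} and \eqref{speed}.

\smallskip
\textbf{Large times.} Fix $h_0>0$ with $2h_0\le\eps_0h_0^{(d-2)/4}$. For $0<h\le\min\{h_0,t\}$, \eqref{EE} and \eqref{epsreg} give
\begin{equation}\label{four}
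E(\phi(t-h))-E(\phi(t))\le h\quad\Longrightarrow\quad Z(t)\le4 .
\end{equation}

\begin{lemma}\label{Llarge}
There are $T,\delta>0$ such that $Z(t)\le4$ and $\|\phi(t)\|_\infty\le1-\delta$ for $t\ge T$. Each sequence $t_n\to\infty$ has a subsequence along which $\phi(t_n)$ converges uniformly to an element of $\St$.
\end{lemma}

\begin{proof}
Since $E(\phi(t))$ has a finite limit, \eqref{four} gives $Z\le4$ for large $t$. By \eqref{W23}, a subsequence of $\phi(t_n)$ converges uniformly to some $\psi\in\V$. By \eqref{EE}, there are $s_n\in(t_n,t_n+1)$ with $\|\nabla\mu(s_n)\|\to0$, and $\|\phi(s_n)-\phi(t_n)\|_*\to0$. Lemma \ref{Lcomp}(b) shows that $\psi\in\St$, so $\|\psi\|_\infty<1$ by \eqref{sep}. Applying this to a sequence that realizes $\limsup_{t\to\infty}\|\phi(t)\|_\infty$, we obtain the separation.
\end{proof}

\textbf{Small times.} For $v\in H^1(\Omega)$ and $r>0$, define the seminorm
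$$
[v]_r^2=\sum_j\min\{\lambda_j,r^2\lambda_j^2\}(v,e_j)^2 .
$$
As $r\to0$, it tends to zero uniformly on compact subsets of $H^1(\Omega)$. If $v\in H^{3/2}_N$, then $r^{-1}[v]_r^2\le\|v\|_{H^{3/2}_N}^2$, and $r^{-1}[v]_r^2\to0$ by dominated convergence.

\begin{lemma}\label{Lsmall}
For $0<t\le1$,
\begin{equation}\label{layer}
\int_0^tZ\dd\tau\le C\big([A(\phi_0)]_{t^{1/4}}^2+t^{\frac13}\big).
\end{equation}
Any two weak solutions with the same datum satisfy
\begin{equation}\label{compare}
\int_0^tZ_2\dd\tau\le C\int_0^tZ_1\dd\tau,\qquad Z_i=Z[\phi_i].
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{zNG} with $u=\phi_0$ and $v=\phi(t)$. Set $r=t^{1/4}$, $D=\int_0^t(Z-1)$ and $W^2=D+\frac12G^2$. By \eqref{EE},
$$
W^2=-(\nabla A(\phi_0),\nabla z)+\int_\Omega\Psi(\phi_0)-\Psi(\phi(t))\dd x .
$$
Since $N\le Cr^2D^{1/2}$, \eqref{zL2} gives $\|z\|\le CrW$. Splitting the eigenfunction expansion at $\lambda_j=r^{-2}$, we bound the first term by $[A(\phi_0)]_r(G+r^{-1}\|z\|)$. As $\Psi\in C^{0,4/5}([-1,1])$, we get
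$$W^2\le C[A(\phi_0)]_rW+C(rW)^{4/5}.$$
Young's inequality then gives \eqref{layer}.

Next, let $D_i=\int_0^tZ_i\ge t$, and choose $s\in(0,t)$ with $Z_1(s)\le D_1/t$. Apply \eqref{slope} to $u=\phi_1(s)$ and $v=\phi_2(t)$. By \eqref{EE} and \eqref{speed},
$$D_2-t\le D_1+CD_1^{1/2}\big(D_1^{1/2}+D_2^{1/2}\big),$$
which implies \eqref{compare}.
\end{proof}

We shall use these bounds together with the following consequence of \eqref{epsreg}:
\begin{equation}\label{kato}
\lim_{t\to0}t^{-\frac{d-2}4}\int_0^tZ\dd\tau=0\quad\Longrightarrow\quad\lim_{t\to0}tZ(t)^\gamma=0 .
\end{equation}
If the first limit is uniform over a family of solutions, so is the second.

\section{Strong solutions and continuous dependence}

Condition \eqref{L} is assumed throughout this section.

\subsection{Regularity in time}

\begin{lemma}\label{Ltime}
Suppose that $Z\le L$ on $[s_0,s_1]$ and $(s_1-s_0)L^\gamma\le1$. Then, for all small $h>0$,
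\begin{equation}\label{time}
\int_{s_0}^{s_1-h}\!\!\int_s^{s+h}\|\nabla\mu(\tau)-\nabla\mu(s)\|^2\dd\tau\dd s\le CLh^2,\qquad\int_{s_0}^{s_1}\|\partial_t\phi\|^4\dd s\le CL^2 .
\end{equation}
Moreover, every weak solution is strong on $(0,\infty)\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $s\in[s_0,s_1-h]$ and $0<r\le h$. Denote by $N_r,G_r$ the quantities \eqref{zNG} for $u=\phi(s)$ and $v=\phi(s+r)$. Set
$$
Q(s,r)=G_r^2+\int_s^{s+r}\|\nabla\mu(\tau)-\nabla\mu(s)\|^2\dd\tau,\qquad V=rL^{\frac{1+\gamma}2}.
$$
Since $N_r\le CrL^{1/2}$, it follows from \eqref{basic} and \eqref{R2} that
\begin{equation}\label{Q1}
c_0Q(s,r)\le rZ(s)-\int_s^{s+r}Z\dd\tau+J+CV^2,\qquad c_0=\min\{\tfrac12,b_m\}.
\end{equation}

To estimate $J$, we replace $\mu(s)$ by a more regular function. Let
$$
q=\frac1r\int_s^{s+r}b(\phi(\tau))\dd\tau,\qquad\zeta=-\frac1r\,\G_q(\phi(s+r)-\phi(s)).
$$
By \eqref{weak}, for all $v\in H^1(\Omega)$,
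$$
\big(q\nabla(\zeta-\mu(s)),\nabla v\big)=\frac1r\int_s^{s+r}\big(b(\phi(\tau))\nabla(\mu(\tau)-\mu(s)),\nabla v\big)\dd\tau .
$$
Hence $\|\nabla(\zeta-\mu(s))\|^2\le CQ(s,r)/r$, and
$$
J\le C\sup_{\rho\le h}\|\phi(s+\rho)-\phi(s)\|_\infty\,Q(s,r)+C\int_0^r\|\phi(s+\rho)-\phi(s)\|\,\|\nabla\zeta\|_4^2\dd\rho .
$$
The supremum tends to zero with $h$, uniformly in $s$. By \eqref{W23}, $\|\nabla q\|_\infty\le CL^{\gamma/4}$. Thus \eqref{zL2} and \eqref{L4} bound the last integrand by
$$
Cr^{-2}\big(rL^{\frac12}\big)^{\frac{10-d}4}G_\rho^{\frac12}(G_r+V)^{\frac d4}=\frac Cr\,V^{\frac{6-d}4}G_\rho^{\frac12}(G_r+V)^{\frac d4}.
$$
The three exponents on the right add up to $2$. For small $h$, Young's inequality gives
\begin{equation}\label{Q2}
J\le\frac{c_0}2Q(s,r)+\frac{c_0}{4r}\int_0^rQ(s,\rho)\dd\rho+CV^2 .
\end{equation}

We now integrate in $s$. Note that $(s_1-s_0)V^2\le Lh^2$ and
$$
\int_{s_0}^{s_1-h}\Big(rZ(s)-\int_s^{s+r}Z\dd\tau\Big)\dd s\le\int_0^r\!\!\int_{s_0}^{s_0+\rho}Z\dd s\dd\rho\le Lh^2 .
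$$
The quantity $\mathcal Q=\sup_{r\le h}\int_{s_0}^{s_1-h}Q(s,r)\dd s$ is finite, and \eqref{Q1}--\eqref{Q2} yield $\mathcal Q\le\frac12\mathcal Q+CLh^2$. This proves the first bound in \eqref{time}. The second follows from $\|\phi(s+h)-\phi(s)\|^4\le CLh^2G_h^2$.

By \eqref{zL2}, we also get $\partial_tA(\phi)\in L^2(s_0,s_1;H^1(\Omega))$. The same holds for $\partial_t\phi=\partial_tA(\phi)/\sqrt{a(\phi)}$, because $\nabla\phi$ is bounded. By \eqref{GH2}, $\mu=\overline\mu-\G_{b(\phi)}\partial_t\phi$ lies in $L^2(s_0,s_1;H^2(\Omega))$. Then $b(\phi)\Delta\mu=\partial_t\phi-\nabla b(\phi)\cdot\nabla\mu$ gives $\mu\in L^2(s_0,s_1;W^{2,6}(\Omega))$. The other properties of a strong solution follow from Lemma \ref{Lell}, since $A^{-1}\in C^{1,1}$.
\end{proof}

\subsection{The difference of two solutions}
Let $\phi_1,\phi_2$ be weak solutions with data in $\V$. As in \cite{BB,CGGG,CGGS}, we measure $\Phi=\phi_1-\phi_2$ by $X=(\Phi,\G_{b(\phi_1)}\Phi)$, which is comparable to $\|\Phi\|_*^2$.

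\begin{lemma}\label{Lgrow}
If $Z_1,Z_2\le L$ on $[s_0,s_1]$ and $\lambda:=(s_1-s_0)L^\gamma\le1$, then $X(s_1)\le\mathrm e^{C_1\sqrt\lambda}X(s_0)$, where $C_1$ is structural.
\end{lemma}

\begin{proof}
Set $q=b(\phi_1)$ and $\zeta=\G_q\Phi$. From the definition of $\G_q$,
$$
X(t)-X(s)=\big(\Phi(t)-\Phi(s),\zeta(t)+\zeta(s)\big)-\int_\Omega(q(t)-q(s))\nabla\zeta(t)\cdot\nabla\zeta(s)\dd x .
$$
The function $\zeta$ is bounded in $H^2(\Omega)$ and continuous in $H^1(\Omega)$, hence continuous in $W^{1,4}(\Omega)$. In view of \eqref{time}, $X$ is absolutely continuous, and
$$
X'\le2\langle\partial_t\Phi,\zeta\rangle+C\|\partial_t\phi_1\|\,\|\nabla\zeta\|_4^2 .
$$
By \eqref{weak},
$$
\langle\partial_t\Phi,\zeta\rangle=-(\mu_1-\mu_2,\Phi)-\big((b(\phi_1)-b(\phi_2))\nabla\mu_2,\nabla\zeta\big).
$$
Let $N,G,S$ refer to the pair $\phi_1,\phi_2$. We write \eqref{sub} and \eqref{R2} for this pair in both orders and add. This gives $(\mu_1-\mu_2,\Phi)\ge\frac12G^2-CL^\gamma N^2$. By \eqref{L4} and Young's inequality,
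\begin{align*}
X'&\le-G^2+CL^\gamma N^2+CL^{\frac12}N^{\frac{6-d}4}S^{\frac{2+d}4}+C\|\partial_t\phi_1\|N^{2-\frac d4}S^{\frac d4}\\
&\le C\Big(L^\gamma+\|\partial_t\phi_1\|^{\frac8{8-d}}\Big)X .
\end{align*}
Finally, H\"older's inequality and \eqref{time} give
$$
\int_{s_0}^{s_1}\|\partial_t\phi_1\|^{\frac8{8-d}}\dd s\le CL^{\frac4{8-d}}(s_1-s_0)^{\frac{6-d}{8-d}}=C\lambda^{\frac{6-d}{8-d}}\le C\sqrt\lambda ,
$$
and Gronwall's lemma applies.
\end{proof}

The Gronwall factor need not be integrable up to $t=0$. An argument of Nagumo type gets around this.

\begin{lemma}\label{Lnag}
Let $\varkappa\in(0,1)$, and let $\epsilon\in(0,1]$ satisfy $\mathrm e^{C_1\sqrt\epsilon}\le2^{1-\varkappa}$. Suppose that $tZ_i(t)^\gamma\le\epsilon$ on $(0,T_0]$ for $i=1,2$, where $T_0\le1$. Then $X(t)\le CX(0)^\varkappa$ on $[0,T_0]$, with $C$ depending also on the initial energies.
\end{lemma}

\begin{proof}
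Lemma \ref{Lgrow} applies with $\lambda\le\epsilon$ whenever $0<s_0<s_1\le\min\{2s_0,T_0\}$. By iteration, $X(t)\le2(t/\tau)^{1-\varkappa}X(\tau)$ for $0<\tau\le t\le T_0$. On the other hand, $X(\tau)\le C(X(0)+\tau)$ by \eqref{EE} and \eqref{speed}. If $X(0)>0$, take $\tau=\min\{t,X(0)\}$ and use $X(0)\le C$. If $X(0)=0$, let $\tau\to0$.
\end{proof}

\section{Global regularity and uniqueness in two dimensions}

We prove parts (1) and (2) of Theorem \ref{T2}.

\smallskip
\textbf{Regularization.} Fix $t>0$ and set $D(h)=\int_{t-h}^tZ\dd\tau$. By \eqref{A1}, $D'(h)\ge D(h)/(Kh)$, so $h^{-1/K}D(h)$ is non-decreasing. Let $t_1=\min\{t,1\}$. Since $D(t_1)\le\Lambda$, the choice $h=t_1(\eps_0/\Lambda)^K$ gives $D(h)\le\eps_0$. Then \eqref{epsreg} yields $Z(t)\le2\eps_0/h$, which is \eqref{poly}.

\smallskip
\textbf{Separation.} We use the exponential integrability argument that goes back to \cite{MZ}. Let $t\ge\tau$, and allow the constants to depend on $\tau,\Lambda,m$. By \eqref{poly} and Lemma \ref{Lell}, $\|\mu(t)\|_{H^1}+\|\nabla\phi(t)\|_\infty\le C$. In two dimensions $\|v\|_p\le C\sqrt p\,\|v\|_{H^1}$, so \eqref{Fp} gives $\|F'(\phi(t))\|_p\le C\sqrt p$ for $p\ge2$. Expanding the exponential,
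$$
\int_\Omega(1-|\phi(t)|)^{-3}\dd x\le\int_\Omega\mathrm e^{6|F'(\phi(t))|/\theta}\dd x\le C .
$$
If $1-|\phi(x_0,t)|\le\delta\le1$, then $1-|\phi(t)|\le C\delta$ in $B_\delta(x_0)\cap\Omega$. The left-hand side is then at least $c/\delta$, so $\delta$ is bounded below.

\smallskip
\textbf{Uniqueness.} By \eqref{layer} and \eqref{kato}, $tZ(t)\to0$ as $t\to0$, uniformly over all weak solutions with data in $\mathcal K$. Lemma \ref{Lnag} gives the stated estimate on an interval $[0,T_0]$ depending only on $\mathcal K$ and $\varkappa$. It extends to $[0,T]$ by \eqref{poly} and finitely many applications of Lemma \ref{Lgrow}. Uniqueness is the case $\mathcal K=\{\phi_0\}$. The solution is strong by Lemma \ref{Ltime}. \qed

\section{Singular times and weak-strong uniqueness in three dimensions}

\subsection{Proof of Theorem \ref{T3}, part (1)}
The set $\Sigma$ is bounded by Lemma \ref{Llarge}. By \eqref{RH}, $Z\in L^{1+\kappa}_{\rm loc}(0,\infty)$. For $t\in\Sigma$ and $h\le t$, \eqref{lower} and Jensen's inequality give
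$$
\int_{t-h}^tZ^{1+\kappa}\dd\tau\ge\eps_0^{1+\kappa}\,h^{\frac{1-3\kappa}4}.
$$
Fix $\tau>0$ and let $h\le\tau/2$. An $h$-separated subset of $\Sigma\cap[\tau,\infty)$ thus has at most $C'h^{-(1-3\kappa)/4}$ points, with $C'$ independent of $h$. This bounds the upper box dimension of $\Sigma\cap[\tau,\infty)$, and hence the Hausdorff dimension of $\Sigma$.

If $t\notin\Sigma$, the upper limit in \eqref{crit} is zero. Conversely, suppose that it is less than $\eps_1$. For a.e.\ $s<t$ close to $t$, \eqref{master} gives
$$
P\le(1+C\eps_1^\beta)Z(s)+C\eps_1^\nu(Z(s)P)^{\frac12}.
$$
For a small structural $\eps_1$, this implies $P\le2Z(s)$. Thus $D(h)=\int_{t-h}^tZ$ satisfies $D'\ge D/(2h)$ for small $h$, and so $D(h)=O(h^{1/2})$. By \eqref{lower}, $t\notin\Sigma$. \qed

\subsection{Proof of Theorem \ref{T3}, part (2)}
In view of Lemmas \ref{Llarge} and \ref{Ltime}, only the statement on $\Sigma'$ remains. This set is closed because $\phi$ is continuous in the uniform norm outside $\Sigma$. To bound its dimension, it suffices to consider a short compact interval $I_0$, on a neighborhood of which Lemma \ref{Ltime} applies. The constants below may depend on $\phi$ and $I_0$.

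Set $\xi=\mu-\overline\mu$. For a dyadic subinterval $I\subset I_0$ of length $h$, define
$$
\Theta(I)=\frac1{h^2}\int_I\!\int_I\|\nabla\xi(\tau)-\nabla\xi(s)\|^2\dd\tau\dd s+\int_I\|\xi\|_{W^{2,6}}^2\dd s .
$$
By Lemma \ref{Ltime}, $\sum_{|I|=h}\Theta(I)\le C$ for small $h$. Fix $\varsigma>\frac14$, and call $I$ bad if $\Theta(I)>h^\varsigma$. There are at most $Ch^{-\varsigma}$ bad intervals of length $h$. Hence the set $B$ of times lying in infinitely many bad intervals has Hausdorff dimension at most $\varsigma$.

Let $t\in I_0\setminus B$, and let $I_n\ni t$ be nested dyadic intervals of length $h_n=2^{-n}|I_0|$. Functions with zero mean satisfy $\|v\|_\infty\le C\|\nabla v\|^{3/4}\|v\|_{W^{2,6}}^{1/4}$. Therefore, for large $n$,
$$
\frac1{h_n^2}\int_{I_n}\!\int_{I_n}\|\xi(\tau)-\xi(s)\|_\infty\dd\tau\dd s\le C\,\Theta(I_n)^{\frac12}h_n^{-\frac18}\le Ch_n^{\frac\varsigma2-\frac18}.
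$$
The averages of $\|\xi\|_\infty$ over $I_n$ and $I_{n+1}$ differ by at most twice the left-hand side. The right-hand side is summable, so these averages are bounded. As $\overline\mu$ is bounded on $I_0$, there are $s_n\to t$ with $\sup_n\|\mu(s_n)\|_\infty<\infty$. By Lemma \ref{Lcomp}(a), $\mu(t)\in L^\infty(\Omega)$, and \eqref{sep} gives $t\notin\Sigma'$. We conclude by letting $\varsigma\downarrow\frac14$. \qed

\subsection{Proof of Theorem \ref{T3}, part (3)}
We have $\int_0^tZ=o(t^{1/4})$ as $t\to0$. This follows from \eqref{layer} in case (i), and from $Z\in L^{4/3}(0,T)$ in case (ii). By \eqref{compare}, the same is true of any other weak solution $\phi_2$ with datum $\phi_0$. Then \eqref{kato} shows that $T_*>0$, and Lemma \ref{Lnag} shows that $\phi_2=\phi$ near $t=0$.

Let $t_1>0$ be the supremum of the times up to which the two solutions agree, and suppose $t_1<T_*$. Then $Z[\phi_2(t_1)]=Z(t_1)<\infty$. By \eqref{persist}, both dissipation rates are bounded on an interval $[t_1,t_1+h]$. Lemma \ref{Lgrow} extends the equality beyond $t_1$, a contradiction.

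In case (ii), $\int_{t-h}^tZ=o(h^{1/4})$ for each $t\in(0,T]$, so $T_*>T$ by \eqref{lower}. The last assertion is \eqref{persist} with $s=0$. \qed

\section{Longtime behavior and Lyapunov stability}

We now assume \eqref{An} and follow Simon's method \cite{Si}. Let $\psi\in\St$, with $\rho$ as in Proposition \ref{PLS}. If $\|\phi-\psi\|_*\le\rho$ and $E(\phi)\ge E(\psi)$ on $[t_1,t_2]$, then
\begin{equation}\label{length}
\int_{t_1}^{t_2}\|\partial_t\phi\|_*\dd t\le C'_\psi\big(E(\phi(t_1))-E(\psi)\big)^\vartheta .
\end{equation}
Indeed, as long as $E(\phi)>E(\psi)$, \eqref{EE}, \eqref{LS} and Poincar\'e's inequality give
$$-\frac{\mathrm d}{\mathrm dt}(E(\phi)-E(\psi))^\vartheta\ge c_\psi\|\nabla\mu\|\quad\text{a.e.}$$
If the level $E(\psi)$ is reached, then $\nabla\mu=0$ on the rest of $[t_1,t_2]$.

\subsection{Convergence to equilibrium}
Let $d=2$ or $3$. By Lemmas \ref{Llarge} and \ref{Lcomp}(c), there are $t_n\to\infty$ and $\psi\in\St$ with $\phi(t_n)\to\psi$ in $H^2(\Omega)$. Thus $E(\phi(t))$ decreases to $E(\psi)$. For large $n$,
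$$
\|\phi(t_n)-\psi\|_*+C'_\psi\big(E(\phi(t_n))-E(\psi)\big)^\vartheta<\rho .
$$
By \eqref{length} and continuity, the left-hand side bounds $\|\phi(t)-\psi\|_*$ for all $t\ge t_n$. Hence $\|\phi(t)-\psi\|_*\to0$. Since $Z\le4$ eventually, the convergence holds in $H^2(\Omega)$ by Lemma \ref{Lcomp}(c). This proves Theorem \ref{T2}(3) and Theorem \ref{T3}(5). \qed

\subsection{Proof of Theorem \ref{T3}, part (4)}
A weak solution starting from $\psi$ is continuous in $H^1(\Omega)$, so it dissipates no energy for a short time. It is therefore constant on that interval, and $\psi\in\St$.

We may take $\epsilon$ so small that $E\ge E(\psi)$ on the $H^1$ ball of radius $\epsilon$ about $\psi$ in $\V$. By \eqref{H1conv} and Lemma \ref{Lcomp}(c), there is $\rho'\in(0,\rho]$ such that each $u\in\V$ with $\|u-\psi\|_*\le\rho'$ satisfies
\begin{align}
\label{imp1}E(u)\le E(\psi)+\rho'\quad&\Longrightarrow\quad\|u-\psi\|_{H^1}\le\epsilon,\\
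\label{imp2}Z[u]\le4\quad&\Longrightarrow\quad\|u-\psi\|_{H^2}\le\epsilon .
\end{align}
Set $h=\min\{h_0,\tau/2\}$. For small $\eta$,
$$
0\le E(\phi_0)-E(\psi)\le\min\{\rho',h\},\qquad\|\phi_0-\psi\|_*+C'_\psi\big(E(\phi_0)-E(\psi)\big)^\vartheta<\rho' .
$$
As long as $\|\phi-\psi\|_*\le\rho'$, \eqref{imp1} gives $\|\phi-\psi\|_{H^1}\le\epsilon$, and hence $E(\phi)\ge E(\psi)$. By \eqref{length}, the value $\rho'$ is never attained. The $H^1$ bound thus holds for all times, and the total loss of energy is at most $h$. By \eqref{four}, $Z\le4$ on $[h,\infty)$. This gives $\Sigma\subset(0,\tau)$ and, by \eqref{imp2}, the $H^2$ bound.

Finally, let $\|A(\phi_0)-A(\psi)\|_{H^{3/2}_N}\le\eta$. Then $[A(\phi_0)]_r\le\eta r^{1/2}+r\|\Delta A(\psi)\|$, and \eqref{layer} yields
$$
t^{-\frac14}\int_0^tZ\dd s\le C\eta^2+C\big(1+\|\Delta A(\psi)\|^2\big)t^{\frac1{12}}<\eps_0\qquad\text{for }0<t\le\tau_0,
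$$
provided that $\eta$ and $\tau_0=\tau_0(\psi)$ are small. By \eqref{lower}, $\Sigma\cap(0,\tau_0]=\emptyset$. We may assume $\tau\le\tau_0$ from the start, and then $\Sigma=\emptyset$. Uniqueness follows from part (3). \qed

\end{document}
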